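\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\bF}{\mathbf{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\chr}{char}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{On the Scheme Structure of Fano Schemes of Toric Varieties}
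\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ilten and Zotine classified the irreducible components of the Fano scheme $\bF_k(X_\A)$ of a projective toric variety, taken with their reduced structure, by means of Cayley structures. We extend their theorem to the scheme itself. We compute the dimension of every tangent space, decide which components are generically reduced, and describe the multiplicities and embedded components along the locus of planes meeting the torus. In the toric boundary, we show that every irreducible torus invariant family of planes defined over the algebraic closure of the prime field occurs as an irreducible or embedded component for some $\A$. This disproves the conjecture of Ilten and Zotine that embedded components come from Cayley structures. The conjecture holds for all toric varieties of dimension $n$ exactly when $n\leq\max\{k+1,3\}$. In characteristic zero, it holds for all normal ones exactly when $n\leq \max\{k+2,4\}$.
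\end{abstract}
\maketitle

\section{Introduction}
Let $\A$ be a finite set of lattice points and $X_\A$ the corresponding projective toric variety over an algebraically closed field $\KK$. The $k$-planes lying on $X_\A$ form the Fano scheme $\bF_k(X_\A)$. A \emph{Cayley structure} is an affine surjection $\pi$ from a face $\tau$ of $\A$ onto the vertex set $\Delta_l$ of the standard $l$-simplex, and for $l\geq k$ it gives an irreducible family $Z_{\pi,k}$ of $k$-planes. Ilten and Zotine \cite[Theorem 3.4]{IZ} proved that the irreducible components of $\bF_k(X_\A)_{\mathrm{red}}$ are the $Z_{\pi,k}$ with $\pi$ maximal.

Their theorem leaves open the multiplicities of these components, as well as the embedded components. At the end of \cite[\S9]{IZ} they conjecture that every embedded component is again some $Z_{\pi,k}$. In this article we treat both questions. By an \emph{associated subvariety} of a scheme we mean the closure of an associated point, that is, an irreducible or embedded component.

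\begin{mainthm}[Theorems \ref{thm:universal}, \ref{thm:range}, \ref{thm:tangent} and \ref{thm:torus}]
Let $k\geq 1$.
\begin{enumerate}
\item The dimension of the tangent space of $\bF_k(X_\A)$ at any point is given by an explicit combinatorial formula. It determines the singular locus and the components of multiplicity one.
\item An associated subvariety of $\bF_k(X_\A)$ whose general plane meets the dense torus is $Z_{\pi,k}$ for some $\pi:\A\to\Delta_l$. Explicit graded algebras $C_0,\ldots,C_l$ determine which $\pi$ occur, and a maximal $\pi$ has multiplicity $\prod_i\dim_\KK C_i$.
\item Let $\tau$ be any finite set of lattice points and $Y\subset\bF_k(X_\tau)$ an irreducible closed subvariety whose general plane meets the dense torus of $X_\tau$. Then $Y$ is associated to $\bF_k(X_\A)$ for some $\A$ with facet $\tau$ if and only if $Y$ is torus invariant and defined over the algebraic closure of the prime field.
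\item The conjecture of Ilten and Zotine holds for all $X_\A$ of dimension $n$ if and only if $n\leq\max\{k+1,3\}$. If $\chr\KK=0$, it holds for all normal $X_\A$ of dimension $n$ if and only if $n\leq\max\{k+2,4\}$.
\end{enumerate}
\end{mainthm}

The counterexamples can be quite small. In characteristic zero, the four quadrics
\[
x_0w_0=fg,\qquad x_1w_1=fw_0,\qquad x_2w_2=fw_1,\qquad x_3w_3=fw_2
\]
define a projectively normal toric fivefold in $\PP^9$, which contains the $\PP^3$ with coordinates $x_0,\ldots,x_3$. The lines of this $\PP^3$ that meet the four coordinate planes with cross-ratio $(1\pm\sqrt{13})/6$ form two embedded components of the Fano scheme (Example \ref{ex:fivefold}). Part (3) also has a version for projectively normal varieties, in which $Y$ is realized up to a retraction, see Theorem \ref{thm:universal}.

The set-theoretic description of linear spaces on $X_\A$ was found independently by Furukawa and Ito \cite{FI}, and Ilten and Levinson \cite{IL} extended it from lines to smooth rational curves. Earlier work on the scheme structure covers two situations. The first is $k=\dim X_\A-1$ with $X_\A$ smooth in codimension one, treated in \cite{Il} for normal surfaces and in \cite[\S9]{IZ} in general. The second is that of smooth $X_\A$, for which Ilten and Kelly \cite{IK} showed that $\bF_k(X_\A)$ is smooth. Parts (1)--(3) above make no assumption on $k$, on the singularities, or on the characteristic. In addition, Proposition \ref{prop:facet} extends the multiplicity computation of \cite[\S9]{IZ} to all $k$ in characteristic zero.

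Some of our methods have precedents elsewhere. The product decomposition behind (2) is analogous to the local models for arcs on toric varieties in \cite{BNS,BS}. Part (3) follows the strategy, familiar from the universality theorems of Mn\"ev \cite{Mn} and Vakil \cite{Va}, of breaking polynomial equations into elementary steps. Here those steps are carried out by the Leibniz rule for products of nilpotent linear forms. To show that nilpotent functions are non-zero we use Macaulay's inverse systems.

\section{Background and Notation}
\subsection{Toric Varieties}
The field $\KK$ is algebraically closed, of any characteristic unless stated otherwise, and $k\geq1$. We place $\A$ at height one in a lattice, and write $S_\A$ and $G_\A$ for the monoid and the group that it generates. Thus there is a homomorphism $\deg:G_\A\to\ZZ$ equal to $1$ on $\A$, and $X_\A=\proj\KK[S_\A]$. The torus $T_\A=\Hom(G_\A,\KK^*)$ acts on $X_\A$. The variety $X_\A$ is projectively normal if and only if $S_\A$ is \emph{normal}, that is, saturated in $G_\A$. A \emph{face} $\tau\prec\A$ is the zero set in $\A$ of a linear functional that is non-negative on $\A$.

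\begin{lemma}\label{lemma:split}
Let $S$ be a normal affine monoid and $s\in S$. Then the algebra $\KK[S][t_1,\ldots,t_d]/(t_1\cdots t_d-\chi^s)$ is the algebra of a normal affine monoid containing $S$.
\end{lemma}
\begin{proof}
Let $G$ be the group of $S$, and let $S'$ be the image of $S\oplus\ZZ_{\geq0}^d$ in the lattice $G'=(G\oplus\ZZ^d)/\ZZ(s,-1,\ldots,-1)$. Each element of $G'$ has a unique representative $(g,a)$ with $\min_i a_i=0$, and it lies in $S'$ exactly when $g\in S$. The corresponding monomials form a basis of the given algebra, which is therefore $\KK[S']$. A positive multiple of such a representative is again one, so $S'$ is saturated.
\end{proof}

\subsection{Fano Schemes}
Let $V$ be the space of linear forms in $y=(y_0,\ldots,y_k)$. For a $\KK$-algebra $R$, let $H_\A(R)$ be the set of monoid homomorphisms
\[
\varphi:S_\A\to (R[y],\cdot)
\]
such that $\varphi(u)$ is a linear form for every $u\in\A$. This defines a closed subscheme $H_\A\subset V^\A$. We call $\varphi$ a \emph{frame} if the $\varphi(u)$ generate $R\otimes V$. A frame is a parametrized $k$-plane on $X_\A$, so the frames form an open subscheme $H_\A^\circ$ that is a Zariski locally trivial $\GL(V)$-bundle over $\bF_k(X_\A)$.

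For $\tau\prec\A$, extension by zero embeds $H_\tau$ in $H_\A$, and restriction gives a retraction $H_\A\to H_\tau$. If the $\varphi(u)$ with $u\in\tau$ are non-zerodivisors, we invert them and extend $\varphi$ to $G_\tau+S_\A$ without further comment.

\subsection{Associated Subvarieties}
We use the following standard facts about schemes of finite type over $\KK$, see \cite[\S\S3.1, 3.3]{EGA}.
\begin{enumerate}[({A}1)]
\item The closure of an irreducible component of the support of a function, or of an ideal sheaf, on an open subset is an associated subvariety.
\item If $B\to R$ is a map of Noetherian rings, each associated prime of the $B$-module $R$ is contracted from an associated prime of $R$. If a scheme is flat over a variety, each of its associated subvarieties dominates that variety.
\item The associated subvarieties of a product are the products of associated subvarieties of the factors.
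\end{enumerate}
By (A3), the associated subvarieties of $\bF_k(X_\A)$ correspond to those of $H_\A^\circ$. They are invariant under the connected group $T_\A$. Since $\bF_k(X_\A)$ is defined over the prime field, they are defined over its algebraic closure.

\section{Cayley Structures and Main Results}\label{sec:cayley}
Let $\Delta_l=\{e_0,\ldots,e_l\}$ be the standard basis of $\ZZ^{l+1}$. A Cayley structure $\pi:\tau\to\Delta_l$ extends to a homomorphism $(\pi_0,\ldots,\pi_l):G_\tau\to\ZZ^{l+1}$. We identify Cayley structures that differ by a permutation of $\Delta_l$. For $\pi':\tau'\to\Delta_{l'}$, we write $\pi'\succeq\pi$ if $\tau\subset\tau'$ and $\pi$ factors through $\pi'|_\tau$.

Let $\varphi$ be a frame over $\KK$. By \cite[Lemmas 5.1 and 5.2]{IZ}, the set $\tau=\{u\mid\varphi(u)\neq0\}$ is a face, and the proportionality classes of the $\varphi(u)$, $u\in\tau$, are the fibers of a Cayley structure $\pi:\tau\to\Delta_l$ with $l\geq k$. We call $\pi$ the \emph{type} of $\varphi$ and of its plane. The frames of type $\pi$ are those given on $\tau$ by
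\begin{equation}\label{eqn:type}
\varphi(u)=t(u)\,\ell_i\qquad\text{for }\pi(u)=e_i,
\end{equation}
where $t\in T_\tau$ and $\ell_0,\ldots,\ell_l$ are pairwise linearly independent and span $V$. The variety $Z_{\pi,k}$ is the closure of the set of planes of type $\pi$. We call it a \emph{Cayley family}. By \cite[Propositions 4.6 and 6.1]{IZ}, we have $Z_{\pi,k}\subset Z_{\pi',k}$ if and only if $\pi'\succeq\pi$, and
\begin{equation}\label{eqn:dim}
\dim Z_{\pi,k}=\dim\tau+1+k(l+1)-(k+1)^2.
\end{equation}
The type of an irreducible subvariety of $\bF_k(X_\A)$ is the type of its general plane.

\begin{lemma}\label{lemma:dense}
Let $Y\subset\bF_k(X_\A)$ be irreducible, closed and torus invariant, of type $\pi:\tau\to\Delta_l$. Then $Y$ is a Cayley family if and only if the tuples $([\ell_0],\ldots,[\ell_l])$ arising from its frames of type $\pi$ are dense in $\PP(V)^{l+1}$. This is always so if $l<\max\{k+1,3\}$.
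\end{lemma}
\begin{proof}
The only Cayley family of type $\pi$ is $Z_{\pi,k}$. By \eqref{eqn:type}, the frames of type $\pi$ with a given tuple form a single torus orbit, which gives the first claim. If $l=k$, or if $k=1$ and $l=2$, then $\GL(V)$ acts transitively on the possible tuples.
\end{proof}

An associated subvariety is thus determined by its type together with a family of configurations of $l+1$ points in $\PP(V)$. Our first theorem says which families occur.

\begin{thm}\label{thm:universal}
Let $\tau$ be a finite set of lattice points, and let $Y\subset\bF_k(X_\tau)$ be an irreducible closed subvariety whose general plane meets the dense orbit of $X_\tau$. The following are equivalent:
\begin{enumerate}[(a)]
\item $Y$ is torus invariant and defined over the algebraic closure of the prime field;
\item $Y$ is an associated subvariety of $\bF_k(X_\A)$ for some $\A$ having $\tau$ as a facet;
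\item $Y$ is an associated subvariety of $\bF_k(X_\A)$ for some $\A$ having $\tau$ as a face.
\end{enumerate}
If these hold and $X_\tau$ is projectively normal, then there is also a projectively normal $X_\A$ with $\tau\prec\A$, and an associated subvariety $Y'\supset Y$ of $\bF_k(X_\A)$, such that projection to the coordinates in $\tau$ induces a dominant map $Y'\dashrightarrow Y$.
\end{thm}

\begin{ex}
For $\tau=\Delta_l$ and $k=1$, the lines of $\PP^l$ that meet the coordinate hyperplanes in $l+1$ distinct points form a torus bundle over $M_{0,l+1}$. Take any proper irreducible subvariety of $M_{0,l+1}$ defined over the algebraic closure of the prime field. The closure of its preimage is an embedded component of the Fano scheme of lines of some toric variety of dimension $l+1$.
\end{ex}

\begin{thm}\label{thm:range}
Fix $k\geq1$ and $n$, and consider the assertion that every associated subvariety of $\bF_k(X_\A)$ is a Cayley family.
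\begin{enumerate}
\item It holds for all $X_\A$ of dimension $n$ if and only if $n\leq\max\{k+1,3\}$.
\item Let $\chr\KK=0$. If $n\leq\max\{k+2,4\}$, it holds for all $X_\A$ of dimension $n$ that are smooth in codimension one. For every larger $n$, it fails for some projectively normal toric complete intersection of quadrics of dimension $n$.
\end{enumerate}
\end{thm}
\noindent These theorems are proved in \S\ref{sec:universal} and \S\ref{sec:range}, after a study of the local structure of the Fano scheme in the next two sections.

\section{Tangent Spaces and Smoothness}\label{sec:tangent}
Fix a Cayley structure $\pi:\tau\to\Delta_l$ with $\tau\prec\A$ and $l\geq k$. Set $\tau_i=\tau\setminus\pi^{-1}(e_i)$ and
\[
r_i=\dim_\KK\Hom(G_\tau/G_{\tau_i},\KK).
\]
The map $\pi_i$ shows that $r_i\geq1$. In characteristic zero, $r_i$ is the codimension of the face $\tau_i$ in $\tau$.

\begin{defn}
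Let $I=S_\A\setminus S_\tau$. A \emph{layer} is a non-empty intersection $\kappa$ of $\A\setminus\tau$ with a coset of $G_\tau$ that is disjoint from $I+I$. Its \emph{width} is
\[
\sum_{i=0}^l\max_{u\in\kappa}\pi_i(u_0-u),
\]
which does not depend on the choice of $u_0\in\kappa$. Let $n_j$ be the number of layers of width $j$.
\end{defn}

\begin{thm}\label{thm:tangent}
At every plane $L$ of type $\pi$,
\[
\dim T_{[L]}\bF_k(X_\A)=\dim Z_{\pi,k}+k\sum_{i=0}^l(r_i-1)+(k+1)n_0+n_1.
\]
\end{thm}
\begin{proof}
Let $\varphi$ be a frame of $L$ as in \eqref{eqn:type}. A tangent vector to $H_\A$ at $\varphi$ is a degree-preserving map $\partial:S_\A\to\KK[y]$ with
\[
\partial(s+s')=\varphi(s)\partial(s')+\varphi(s')\partial(s).
\]
Since $\varphi$ vanishes on $I$, the restrictions of $\partial$ to $S_\tau$ and to $I$ can be chosen independently.

On $S_\tau$, giving $\partial$ amounts to giving an additive map $\theta=\partial/\varphi:G_\tau\to\KK(y)$ with $\theta(u)\in\ell_i^{-1}V$ whenever $\pi(u)=e_i$. The spaces $K_i=(\ell_i^{-1}V)/\KK$ have dimension $k$. Their sum in $\KK(y)/\KK$ is direct, because their non-zero elements have poles along distinct hyperplanes. Modulo constants, $\theta$ is therefore an element of $\bigoplus_i\Hom(G_\tau/G_{\tau_i},K_i)$, and every such element lifts because $G_\tau$ is free. The choices on $S_\tau$ thus form a space of dimension $\dim\tau+1+k\sum_i r_i$.

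On $I$, the conditions say that $\partial$ vanishes on $I+I$, and that $\partial(s')=\varphi(s'-s)\partial(s)$ whenever $s'-s\in G_\tau$. So $\partial$ vanishes on every coset meeting $I+I$, and the other cosets can be treated separately. Each of them that meets $I$ does so in $\kappa+S_\tau$ for a layer $\kappa$. There $\partial$ is determined by the linear form $\partial(u_0)$, subject only to the requirement that $\varphi(u-u_0)\partial(u_0)$ be a polynomial for all $u\in\kappa$. This means that $\partial(u_0)$ is divisible by a fixed product of the $\ell_i$ whose degree is the width of $\kappa$. The layer contributes $k+1$, $1$ or $0$ according as its width is $0$, $1$ or larger.

It remains to subtract $\dim\GL(V)$ and compare with \eqref{eqn:dim}.
\end{proof}

\begin{cor}\label{cor:reduced}
The variety $Z_{\pi,k}$ is an irreducible component of multiplicity one if and only if $r_0=\cdots=r_l=1$ and every layer has width at least two. This condition does not depend on $k$. The scheme $\bF_k(X_\A)$ is smooth at a plane of type $\pi$ if and only if the number in Theorem \ref{thm:tangent} equals $\max_{\pi'\succeq\pi}\dim Z_{\pi',k}$.
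\end{cor}
\begin{proof}
An irreducible subvariety is a component of multiplicity one exactly when its dimension equals that of the tangent space of the scheme at its general point. For the last claim, note that a plane of type $\pi$ lies in $Z_{\pi',k}$ if and only if $\pi'\succeq\pi$. One direction was recalled in \S\ref{sec:cayley}, and the other holds because vanishing and linear dependence of the $\varphi(u)$ are closed conditions. The maximum is therefore the local dimension.
\end{proof}

\begin{ex}
Take $\A=\{(0,0),(0,1),(1,0),(1,2)\}$ as in \cite[Example 2.1]{IZ}, with $\pi:\A\to\Delta_1$ given by the first coordinate. The two groups $G_\A/G_{\tau_i}$ are $\ZZ$ and $\ZZ\oplus\ZZ/2$. So the component $Z_{\pi,1}$ has multiplicity one exactly when $\chr\KK\neq2$.
\end{ex}

\section{Scheme Structure and Multiplicities}\label{sec:mult}
\subsection{Planes Meeting the Torus}
Let $\pi:\A\to\Delta_l$ be a Cayley structure on all of $\A$, with $l\geq k$, and write $B_i=\pi^{-1}(e_i)$. Let $V'\subset V$ be the span of $y_1,\ldots,y_k$. Define $N_i$ to be the scheme of tuples $(z_u)\in (V')^{B_i}$ such that
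\begin{equation}\label{eqn:block}
\prod_{u\in B_i}(y_0+z_u)^{a_u}=\prod_{u\in B_i}(y_0+z_u)^{b_u}
\end{equation}
for every relation $\sum_{u\in\A}a_uu=\sum_{u\in\A}b_uu$ in $S_\A$. The two sides have the same degree because $\pi$ is affine. Hence $N_i$ is invariant under simultaneous scaling and simultaneous translation of the $z_u$. Choosing $u_i\in B_i$, we obtain
\[
N_i\cong V'\times\spec C_i,
\]
where $C_i$ is the positively graded coordinate ring of the slice $z_{u_i}=0$.

\begin{thm}\label{thm:torus}
The only possible associated subvariety of type $\pi:\A\to\Delta_l$ is $Z_{\pi,k}$. It is associated if and only if each $C_i$ has a non-zero element annihilated by the irrelevant ideal. It is an irreducible component if and only if each $C_i$ is finite-dimensional over $\KK$, and then its multiplicity is $\prod_i\dim_\KK C_i$.
\end{thm}
\begin{proof}
Let $H'\subset H_\A$ be the open subscheme on which $\varphi(u)=t_u(y_0+z_u)$ with $t_u$ invertible and $z_u\in V'$, and on which $z_u\neq z_{u'}$ whenever $\pi(u)\neq\pi(u')$. Every plane of type $\pi$ has a frame in $H'$. We claim that $H'$ is the open subscheme of $T_\A\times\prod_iN_i$ given by the same inequalities.

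It suffices to compare points with values in a finite local $\KK$-algebra $R$. Fix a relation, and let $P_i,Q_i$ be the two sides of \eqref{eqn:block}. Comparing leading coefficients in $y_0$, we see that $\varphi$ respects the relation if and only if $t$ does and $\prod_i P_i=\prod_i Q_i$. Put $R'=R\otimes\KK(y_1,\ldots,y_k)$. For $\pi(u)\neq\pi(u')$ the element $z_u-z_{u'}$ is a unit of $R'$, so $P_i$ and $Q_j$ are comaximal in $R'[y_0]$ for $i\neq j$. Equality of the products thus forces $P_i$ to divide $Q_i$. Both are monic of the same degree, so $P_i=Q_i$. The converse is clear, and the claim follows.

So $H'$ is open in $T_\A\times(V')^{l+1}\times\prod_i\spec C_i$. Its frames of type $\pi$ are those lying over the vertex of every cone $\spec C_i$. All assertions now follow from this product decomposition and (A3).
\end{proof}

\begin{ex}\label{ex:coinvariant}
Let $\chr\KK=0$, and let $X_\A\subset\PP^{m+k}$ be the cone $x_0^m=x_1\cdots x_m$, where $m\geq2$. Let $\pi:\A\to\Delta_k$ send $x_0,\ldots,x_m$ to $e_0$ and the other coordinates to $e_1,\ldots,e_k$. Then $C_i=\KK$ for $i>0$, and $C_0$ is defined by $\prod_{j=1}^m(y_0+z_j)=y_0^m$. This is the coinvariant algebra of the symmetric group acting diagonally on $k$ sets of $m$ variables. The multiplicity of $Z_{\pi,k}$ is therefore $m!$ for $k=1$, and $(m+1)^{m-1}$ for $k=2$ by Haiman's theorem \cite{Ha}. An elementary formula for all multiplicities should thus not be expected.
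\end{ex}

\subsection{Simplicial Facets}\label{sec:facet}
In this subsection $\chr\KK=0$. Let $\phi=\sum_a z_ay_a$ be the generic linear form. Linear functionals $\lambda$ on $\KK[z]_N$ correspond bijectively to forms $F=\lambda(\phi^N)\in\KK[y]_N$, and $\partial^\beta F$ is a non-zero multiple of $\lambda(z^\beta\phi^{N-|\beta|})$. Hence, for $0\neq\ell\in V$ and $h\leq N$:
\begin{equation}\label{eqn:apolar}
\begin{array}{l}
\lambda\text{ kills the degree $N$ part of the ideal expressing }\ell^c\mid\phi^h\\
\text{if and only if }\ell^c\mid\partial^\beta F\text{ for all }|\beta|=N-h.
\end{array}
\end{equation}
By Euler's formula, we may replace $|\beta|=N-h$ with $|\beta|\leq N-h$.

Suppose that $\tau=\{x_0,\ldots,x_l\}$ is an affinely independent facet of $\A$ with $l\geq k$, and that $X_\A$ is smooth at the generic point of $X_\tau$. Then some $w\in\A$ completes $\tau$ to a basis of $G_\A$, see \cite[Remark 7.2 and \S9]{IZ}. Write each $u\in\A\setminus\tau$ as $h(u)w-\sum_ic_i(u)x_i$, with $h(u)>0$, and set
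\[
c(N)=\sum_{i=0}^l\max\bigl(\{0\}\cup\{c_i(u)+N-h(u)\mid c_i(u)>0,\ h(u)\leq N\}\bigr).
\]

\begin{prop}\label{prop:facet}
In this situation, let $\pi:\tau\to\Delta_l$ be a bijection. The only possible associated subvariety of type $\pi$ is $Z_{\pi,k}$. If $\pi$ is maximal, then $Z_{\pi,k}$ has multiplicity $\sum_{N\geq0}\dim\KK[y]_{N-c(N)}$.
\end{prop}
\begin{proof}
The ring $\KK[H_\A]$ is graded by $h$, and each graded piece is a finite module over the coordinate ring of $H_\tau=V^{l+1}$. Consider the fiber of $H_\A\to H_\tau$ over a pairwise independent tuple $(\ell_i)$. A point of this fiber, with values in any $\KK$-algebra, is determined by $\phi=\varphi(w)$. The only constraint is that each $\phi^{h(u)}\prod_i\ell_i^{-c_i(u)}$ be a polynomial. So the fiber is the subscheme of $V$ given by the conditions $\ell_i^{c_i(u)}\mid\phi^{h(u)}$ for $c_i(u)>0$.

For $c>0$, differentiating transversally to $\ell=0$ shows that the condition in \eqref{eqn:apolar} is equivalent to $\ell^{c+N-h}\mid F$. The degree $N$ part of the coordinate ring of the fiber thus has dimension $\dim\KK[y]_{N-c(N)}$. This does not depend on the tuple, so $H_\A$ is flat over the open set of pairwise independent tuples. The frames of an associated subvariety of type $\pi$ lie in $H_\tau$, and by (A2) they are dense in it. This proves the first claim. The multiplicity is the length of the generic fiber at its vertex, which is the stated sum.
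\end{proof}

For the cubic surface $w^3=x_0x_1x_2$ and $k=1$, the sum is $1+2+3+2+1=9$, in agreement with \cite{Il}.

\section{Proof of Universality}\label{sec:universal}
In this section we prove Theorem \ref{thm:universal}. Clearly (b) implies (c), and we have seen that (c) implies (a). Assume (a). We will construct a function on the Fano scheme with prescribed support.

Choose $v_0,\ldots,v_k\in\tau$ such that the $\varphi(v_i)$ are a basis of $V$ for a general frame of $Y$. For any $\A$ with face $\tau$, let $U_\A\subset\bF_k(X_\A)$ be the open subscheme on which the $\varphi(v_i)$ are a basis and no $\varphi(u)$ with $u\in\tau$ vanishes. We normalize frames on $U_\A$ by $\varphi(v_i)=y_i$ and write
\[
\varphi(u)=\sum_{i=0}^kp_{ui}y_i\qquad(u\in\tau).
\]
Over a local ring, each of these forms has a unit coefficient, so is a non-zerodivisor. Restriction gives a retraction $\rho:U_\A\to U_\tau$.

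The torus acts on $p_{ui}$ with weight $u-v_i$. Let $Y_0$ be the intersection of $U_\tau$ with the union of the Galois conjugates of $Y$. Then $Y\cap U_\tau$ is an irreducible component of $Y_0$. By (a), the set $Y_0$ is cut out in $U_\tau$ by polynomials $P_1,\ldots,P_r$ in the $p_{ui}$ that have integer coefficients and are homogeneous for these weights.

\subsection{Linear Systems}
For a $\KK$-algebra $R$, let $\Omega(R)$ be the free $R$-module on the differential forms $y_ady_b-y_bdy_a$, $a<b$. It consists of the one-forms with linear coefficients whose contraction with the Euler vector field vanishes. Put $\eta=y_0dy_1-y_1dy_0$.

\begin{defn}
A \emph{system} consists of a finite set $J$, elements $c_j\in G_\tau$ of degree zero for $j\in J$, a collection $\E$ of subsets of $J$, and elements $b_E\in G_\tau$ for $E\in\E$, such that
\begin{enumerate}
\item $\deg b_E=|E|-2$, and $c_j+b_E\in S_\tau$ for all $j\in E$;
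\item distinct members of $\E$ share at most one element;
\item every $j\in J$ lies in a two-element member of $\E$.
\end{enumerate}
A \emph{solution} at $\varphi\in U_\tau(R)$ is a tuple $(s_j)\in\Omega(R)^J$ with
\[
\sum_{j\in E}\varphi(c_j+b_E)s_j=0\qquad\text{for all }E\in\E.
\]
\end{defn}
\noindent Note that $c_j+b_E=0$ when $j\in E$ and $|E|=2$.

\begin{lemma}\label{lemma:system}
There is a system with a distinguished index $0\in J$ such that, for every local $\KK$-algebra $R$ and every $\varphi\in U_\tau(R)$:
\begin{enumerate}[(i)]
\item each solution satisfies $P_\nu(p)s_0=0$ for all $\nu$;
\item if $P_\nu(p)=0$ for all $\nu$, then there is a solution with $s_0=\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $m$ bound the degrees of the $P_\nu=\sum_\alpha n_{\nu\alpha}p^\alpha$. For each monomial $p^\alpha$ of degree at most $m$, take an unknown $s_\alpha$, and let $c_\alpha$ be minus the weight of $p^\alpha$. If $k\geq2$, also take unknowns $s'_\alpha,s''_\alpha$, with $c'_\alpha=c_\alpha+v_0-v_2$ and $c''_\alpha=c_\alpha+v_1-v_2$. Impose the equations
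\begin{align}
y_2s_\alpha+y_0s'_\alpha+y_1s''_\alpha&=0&&(\text{only if }k\geq2),\label{eqn:one}\\
\varphi(u)s_\alpha-\textstyle\sum_iy_is_{\alpha+e_{ui}}&=0&&(u\in\tau,\ |\alpha|<m),\label{eqn:two}\\
\textstyle\sum_\alpha n_{\nu\alpha}s_\alpha&=0&&(1\leq\nu\leq r).\label{eqn:three}
\end{align}
Reducing \eqref{eqn:one} modulo $(y_0,y_1)$ shows that $s_\alpha=\lambda_\alpha\eta$ for some $\lambda_\alpha\in R$. For $k=1$ this is automatic. Then \eqref{eqn:two} says that $\lambda_\alpha=p^\alpha\lambda_0$, and \eqref{eqn:three} says that $P_\nu(p)\lambda_0=0$. Conversely, if all $P_\nu(p)$ vanish, the equations are solved by
\[
s_\alpha=p^\alpha\eta,\qquad s'_\alpha=p^\alpha(y_1dy_2-y_2dy_1),\qquad s''_\alpha=p^\alpha(y_2dy_0-y_0dy_2).
\]

It remains to bring these equations into the form of a system. After multiplication by some $\varphi(g)$ with $g\in G_\tau$, each left hand side is a sum of terms $\pm\varphi(c_j)s_j$, with repetitions allowed. For each equation choose $b\in G_\tau$ such that $c_j+b\in S_\tau$ for all $j$ occurring in it. Insert cancelling pairs of terms until there are at least $\deg b+2$ terms, and add a multiple of $v_0$ to $b$ to obtain equality. Now replace $\pm s_j$ in each term by a new unknown of its own, with the same $c_j$. Tie the new unknown to $\pm s_j$ by a chain of one or two equations of the form $s+s'=0$, using a new intermediate unknown in the second case. Finally, for each unknown $s$ not yet in such a two-term equation, add one with a new unknown $s'$. The result is a system with the same solutions.
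\end{proof}

\subsection{The Configuration}
Fix such a system. Let $N$ be the lattice with basis $\mu$ and $f_j$ ($j\in J$), and grade $G=G_\tau\oplus N$ by $\deg\mu=2$ and $\deg f_j=1$. For $I\subset J$ and $E\in\E$, write
\[
f_I=\sum_{j\in I}f_j,\qquad a_E=\mu-f_E+b_E,
\]
so that $\deg a_E=0$. Let $\A_0\subset G$ consist of $\tau$ and the following points of degree one:
\[
f_j\ \ (j\in J),\qquad a_E+v_0,\ a_E+v_1\ \ (E\in\E),\qquad \mu-v_0,\qquad \mu-3v_0+2v_1.
\]
The functional $h_0$ with $h_0(G_\tau)=0$, $h_0(f_j)=1$ and $h_0(\mu)=|J|+1$ shows that $\tau\prec\A_0$.

Let $\A$ be any set with face $\tau$, equipped with a degree-preserving homomorphism $S_{\A_0}\to S_\A$ that is the identity on $S_\tau$. Pull the universal frame $\varphi$ of $U_\A$ back to $S_{\A_0}$. Put $\phi_j=\varphi(f_j)$ and $\phi^I=\prod_{j\in I}\phi_j$. The identity $y_1\varphi(a_E+v_0)=y_0\varphi(a_E+v_1)$ shows that $\varphi(a_E+v_0)=\alpha_Ey_0$ for a function $\alpha_E$ on $U_\A$. Fix a member $E_0=\{0,j_0\}$ of $\E$, and let $\xi\in\Gamma(U_\A,\mathcal O)$ be the coefficient of $y_0dy_1$ in
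\[
\alpha_{E_0}\,\phi_{j_0}\,d\phi_0.
\]

\begin{lemma}\label{lemma:upper}
The support of $\xi$ is contained in $\rho^{-1}(Y_0)$.
\end{lemma}
\begin{proof}
We work over a local ring $R$ of $U_\A$. The identity
\[
y_1^2\varphi(\mu-v_0)=y_0^2\varphi(\mu-3v_0+2v_1)
\]
forces both linear forms to vanish. So $\varphi(\mu)=0$, and hence $\alpha_E\phi^E=\varphi(\mu+b_E)=0$ for every $E$. Define $s_j=\varphi(\mu-f_j-c_j)\,d\phi_j$. For $j\in E$ we have
\[
\varphi(c_j+b_E)s_j=\alpha_E\,\phi^{E\setminus j}\,d\phi_j.
\]
Taking $|E|=2$, we see that $s_j$ has linear coefficients and that its contraction with the Euler field is $\alpha_E\phi^E=0$. Thus $s_j\in\Omega(R)$. For arbitrary $E$, the sum over $j\in E$ of the right hand sides is $d(\alpha_E\phi^E)=0$. So $(s_j)$ is a solution of the system. Since $\xi$ is a coefficient of $s_0$, Lemma \ref{lemma:system} gives $P_\nu(p)\xi=0$ for all $\nu$.
\end{proof}

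\subsection{An Infinitesimal Family}
Fix a $\KK$-point $\varphi_0$ of $Y_0$ and a solution $(s_j)$ at $\varphi_0$ with $s_0=\eta$. We now deform $\varphi_0$ so that $\xi$ becomes non-zero. Set
\[
\Lambda_0=\bigotimes_{j\in J}\KK[z_{j0},\ldots,z_{jk}]/(z_{j0},\ldots,z_{jk})^2,\qquad \Lambda_1=\bigoplus_{I\subset J}V^{\otimes I}.
\]
Let $z_{ja}$ act on $V^{\otimes I}$ by extracting the coefficient of $y_a$ from the $j$th factor if $j\in I$, and by zero otherwise. This makes $\Lambda_1$ a $\Lambda_0$-module. Let $\Lambda=\Lambda_0\oplus\Lambda_1$ be the finite local algebra with $\Lambda_1^2=0$, and let $\epsilon\in\Lambda_1$ be the element $1\in V^{\otimes\emptyset}$. From now on $\phi_j=\sum_az_{ja}y_a\in\Lambda[y]$. Multiplying a pure tensor by $\phi_j$ turns its $j$th factor $\ell$ into the polynomial $\ell(y)$, and multiplying by $d\phi_j$ turns it into $d\ell$.

For each $E\in\E$ there is a tensor $F_E\in V^{\otimes E}$ with
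\begin{equation}\label{eqn:tensor}
F_E\,\phi^E=0,\qquad F_E\,\phi^{E\setminus j}\,d\phi_j=\epsilon\,\varphi_0(c_j+b_E)s_j\quad(j\in E).
\end{equation}
Indeed, the forms $\varphi_0(c_j+b_E)s_j$ sum to zero, and each is a linear combination of forms $\theta=(\ell_2d\ell_1-\ell_1d\ell_2)\ell_3\cdots\ell_{|E|}$ with $\ell_i\in V$. By linearity it suffices to realize a tuple $(\theta,-\theta,0,\ldots,0)$. This is done by $(\ell_1\otimes\ell_2-\ell_2\otimes\ell_1)\otimes\ell_3\otimes\cdots\otimes\ell_{|E|}$.

Let $\Gamma\subset N$ be the monoid of lattice points in the cone spanned by the $f_j$ and the $\mu-f_E$. It contains the finite set
\[
D=\{f_I\mid I\subset J\}\cup\{\mu-f_I\mid I\subset E\text{ for some }E\in\E\}.
\]
Define $\psi:\Gamma\to\Lambda\otimes\KK(y)$ to be zero outside $D$, and on $D$ by
\[
\psi(f_I)=\phi^I,\qquad\psi(\mu-f_I)=\varphi_0(-b_E)\,F_E\,\phi^{E\setminus I}\quad\text{for any }E\supset I.
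\]

\begin{lemma}\label{lemma:hom}
The map $\psi$ is a well-defined monoid homomorphism.
\end{lemma}
\begin{proof}
If $|I|\geq2$, then $E$ is unique. If $I=\emptyset$, the value is zero by \eqref{eqn:tensor}. If $I=\{j\}$, the value lies in $V^{\otimes\{j\}}\otimes\KK(y)$, on which multiplication by $d\phi_j$ is injective. Its product with $d\phi_j$ is $\epsilon\varphi_0(c_j)s_j$, which does not depend on $E$. So $\psi$ is well defined.

Next, suppose that $\mu+m\in\Gamma$, where $m\in\bigoplus_j\ZZ f_j$ has no positive coordinate. Write $\mu+m=\sum t_E(\mu-f_E)+\sum t_jf_j$ with non-negative real coefficients. Then $\sum t_E=1$. It follows that $m=-f_I$ for some $I$, and that every $E$ with $t_E>0$ contains $I$. In particular, $\mu+m\in D$.

We now check that $\psi(n+n')=\psi(n)\psi(n')$. If the coefficient of $\mu$ in $n+n'$ is zero, this follows from $\phi_j^2=0$. If it is at least two, both sides vanish. If it is one, we may assume by induction that $n=\mu+m$ and $n'=f_j$. For $n\notin D$, the vector $m$ has a positive coordinate, so $n+f_j\notin D$ and both sides vanish. For $n=\mu-f_I\in D$, the identity is the definition of $\psi$ if $j\in I$. If $j\notin I$, both sides vanish, because $\phi_j$ kills $V^{\otimes I}$.
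\end{proof}

We obtain a homomorphism
\[
\Phi:G_\tau\oplus\Gamma\to\Lambda\otimes\KK(y),\qquad\Phi(g+n)=\varphi_0(g)\psi(n).
\]
Its values on $\A_0$ are linear forms: it agrees with $\varphi_0$ on $\tau$, sends $f_j$ to $\phi_j$ and $a_E+v_i$ to $F_Ey_i$, and vanishes on the last two points. So $\Phi$ is a $\Lambda$-point of $U_{\A_0}$ supported at $\varphi_0$. By \eqref{eqn:tensor} for $E_0$,
\begin{equation}\label{eqn:nonzero}
\xi(\Phi)=\epsilon\neq0.
\end{equation}

\subsection{Reduction to a Facet}
Let
\[
\A_1=\A_0\cup\{3u-v_0-v_1\mid u\in\A_0\setminus\tau\}.
\]
The map $\Phi$ vanishes on the new points, since their images in $N$ are not in $D$. The image $\overline S$ of $S_{\A_1}$ in $N$ is generated by the $f_j$ and the $\mu-f_E$, and it contains $D$.

There is a linear map $h:N\to\ZZ$, positive on these generators, such that
\begin{equation}\label{eqn:separate}
h(n)\neq h(n')\qquad\text{for all }n\in D,\ n'\in\overline S\setminus\{n\}.
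\end{equation}
Indeed, only finitely many $n'\in\overline S$ satisfy $h_0(n')\leq2\max h_0(D)$. Choose a rational functional that is injective on this finite set and lies between $h_0$ and $2h_0$ on the generators, and clear denominators.

Define $\iota:G\to G_\tau\oplus\ZZ$ by $\iota(g+n)=(g+\deg(n)v_0,\,h(n))$, grade the target by its first factor, and let $\A=\iota(\A_1)$. Then $\tau$ is a facet of $\A$, and $\A$ does not depend on $\varphi_0$. If two distinct elements of $S_{\A_1}$ have the same image under $\iota$, then their images in $N$ are distinct. By \eqref{eqn:separate} neither lies in $D$, so $\Phi$ vanishes on both elements. Hence $\Phi$ descends to a $\Lambda$-point of $U_\A$. By \eqref{eqn:nonzero}, the support of $\xi$ on $U_\A$ contains every point $\varphi_0$ of $Y_0$.

On the other hand, at a $\KK$-point $\varphi$ of $U_\A$ the new points force $y_0y_1$ to divide $\varphi(\iota(u))^3$ for each $u\in\A_0\setminus\tau$. So $\varphi$ vanishes outside $\tau$, and $U_\A=U_\tau$ as sets. By Lemma \ref{lemma:upper}, the support of $\xi$ is exactly $Y_0$. Now (A1) shows that $Y$ is associated to $\bF_k(X_\A)$, which proves (b).

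\subsection{The Projectively Normal Case}
Assume that $S_\tau$ is normal, and let $\widetilde S\subset G_\tau\oplus\Gamma$ be the saturation of $S_{\A_0}$. Its elements not involving $\mu$ form $S_\tau\oplus\bigoplus_j\ZZ_{\geq0}f_j$. So $\widetilde S$ is generated by $\A_0$ and a finite set $W$ of elements in which $\mu$ has positive coefficient.

We claim that $\Phi(w)\in\Lambda_1[y]$ for $w\in W$. This value is zero unless $w=g+\mu-f_I$ with $g\in G_\tau$ and $I\neq\emptyset$. In that case, write $w$ as a non-negative real combination of $\A_0$. Comparing the coefficients of $\mu$ and of $f_j$ for $j\in I$, we find that $g$ is a convex combination of the $b_E$ with $E\supset I$, plus an element of the cone over $\tau$. For each irreducible $q\in\KK[y]$, the functional $\ord_q\circ\,\varphi_0$ is non-negative on $\tau$. Hence $\ord_q\varphi_0(g-b_E)\geq0$ for some $E\supset I$, and
\[
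\Phi(w)=\varphi_0(g-b_E)F_E\,\phi^{E\setminus I}
\]
has no pole along $q$. This proves the claim. The formula also shows that $\Phi(w)$ is homogeneous of degree $\deg w$.

For each $w\in W$ of degree $d\geq2$, adjoin new elements $w_1,\ldots,w_d$ of degree one with $w_1+\cdots+w_d=w$. By Lemma \ref{lemma:split}, the resulting monoid is normal. It is generated in degree one, so it equals $S_\A$ for a projectively normal $X_\A$. Setting $h_0(w_i)=h_0(w)/d$ shows that $\tau\prec\A$.

To extend $\Phi$ to $S_\A$, enlarge $\Lambda$ by adding $d-1$ new indices to $J$ in its definition, for each such $w$. The old algebra is a subalgebra of the new one. Send $w_1,\ldots,w_{d-1}$ to the forms $\phi_j$ of the new indices. Write $\Phi(w)$ as a sum of terms $\lambda\,\ell_1\cdots\ell_d$ with $\lambda\in\Lambda_1$ and $\ell_i\in V$, and send $w_d$ to the corresponding sum of the linear forms $(\lambda\otimes\ell_1\otimes\cdots\otimes\ell_{d-1})\,\ell_d(y)$. Then $\prod_i\Phi(w_i)=\Phi(w)$, so we obtain a point of $U_\A$ for which \eqref{eqn:nonzero} still holds.

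The support of $\xi$ therefore lies between $Y_0$ and $\rho^{-1}(Y_0)$. Take an irreducible component of it that contains $Y\cap U_\tau$. Its image under $\rho$ is an irreducible subset of $Y_0$ containing the component $Y\cap U_\tau$, and so equals it. Its closure is the required $Y'$. This completes the proof of Theorem \ref{thm:universal}.\qed

\section{Proof of the Dimension Bounds}\label{sec:range}
We now prove Theorem \ref{thm:range}. Suppose that $\dim X_\A=n$ and that $Y$ is an associated subvariety of type $\pi:\tau\to\Delta_l$ that is not a Cayley family. By Lemma \ref{lemma:dense} and Theorem \ref{thm:torus},
\[
\max\{k+1,3\}\leq l\leq\dim\tau\leq n-1.
\]
This proves the positive half of (1). If $n\leq\max\{k+2,4\}$, equality holds throughout. Then $\tau$ is a facet and the surjection $G_\tau\to\ZZ^{l+1}$ is an isomorphism, so $\tau$ is affinely independent and $\pi$ is a bijection. Under the hypotheses of (2), Proposition \ref{prop:facet} excludes this. This proves the positive half of (2).

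Replacing $X_\A$ by a cone over it replaces $H_\A$ by $H_\A\times V$. By (A3) and Lemma \ref{lemma:dense}, a cone over a counterexample is a counterexample. It thus suffices to find counterexamples in the smallest dimensions claimed.

For (1), apply Theorem \ref{thm:universal} to a simplex. If $k=1$, take $\tau=\Delta_3$, and let $Y$ be the closure of the set of lines meeting the coordinate planes with a fixed cross-ratio other than $0$ and $1$, algebraic over the prime field. If $k\geq2$, take $\tau=\Delta_{k+1}$, and let $Y$ be the family of hyperplanes $a_0x_0+a_1x_1+a_2x_2=0$. Neither is a Cayley family, by Lemma \ref{lemma:dense}. The resulting toric varieties have dimensions $4$ and $k+2$.

For (2), let $\chr\KK=0$. In the lattice with basis $f,g,x_0,\ldots,x_r$, let $\B_r$ consist of the basis vectors and the points
\[
w_i=g+(i+1)f-x_0-\cdots-x_i\qquad(0\leq i\leq r).
\]
By repeated use of Lemma \ref{lemma:split}, $X_{\B_r}$ is the projectively normal complete intersection of the quadrics $x_iw_i=fw_{i-1}$, where $w_{-1}=g$. It has dimension $r+2$. We take $r=3$ if $k=1$, and $r=2$ if $k\geq2$.

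The coefficients of $f$ and $g$ give a bigrading of $\KK[H_{\B_r}]$. Let $Q$ be the piece of bidegree $(4,1)$. It is a finite module over the piece of bidegree $(0,0)$, which is the coordinate ring of the space $V^{r+1}$ of tuples $\ell_i=\varphi(x_i)$.

\begin{lemma}\label{lemma:jump}
The support of $Q$ is a proper closed subset of $V^{r+1}$ containing a pairwise independent tuple. If $k=1$, its pairwise independent tuples are those whose zeros can be moved to $(\infty,0,1,q)$ with $3q^2-q-1=0$.
\end{lemma}
\begin{proof}
As in the proof of Proposition \ref{prop:facet}, the fiber of $H_{\B_r}$ over a pairwise independent tuple is the scheme of pairs $(\phi,\gamma)=(\varphi(f),\varphi(g))$ with
\begin{equation}\label{eqn:chain}
\ell_i\mid\phi^{i+1}\gamma\qquad(0\leq i\leq r).
\end{equation}
To a functional $\lambda$ in bidegree $(4,1)$ attach $F(y,y')=\lambda(\phi(y)^4\gamma(y'))$. As in \eqref{eqn:apolar}, this identifies the dual of the fiber of $Q$ with the space of forms $F$ of bidegree $(4,1)$ such that
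\begin{equation}\label{eqn:quartic}
\ell_i(y)\ \text{divides}\ (\partial_y^\beta F)(y,y)\qquad\text{for }0\leq i\leq r,\ |\beta|\leq3-i.
\end{equation}
In other words, for each point $q$ of the hyperplane $\ell_i=0$, the quartic $F(\,\cdot\,,q)$ vanishes to order at least $4-i$ at $q$.

Let $k=1$. Place the zeros of $\ell_0,\ldots,\ell_3$ at $\infty,0,1,q$, and write $F=A(t)+t'B(t)$ in affine coordinates, with $\deg A,\deg B\leq4$. The condition at $\infty$ says that $B$ is constant, the one at $0$ that $t^3\mid A$, and the one at $1$ that $(t-1)^2\mid A+B$. Up to a scalar, the only solution of these three is
\begin{equation}\label{eqn:F}
F=4t^3-3t^4-t'.
\end{equation}
The last condition is the vanishing of $F(q,q)=-q(q-1)(3q^2-q-1)$. This proves the lemma for $k=1$.

Let $k\geq2$. If $\ell_0,\ell_1,\ell_2$ are pairwise independent but span a two-dimensional space, then \eqref{eqn:F}, written in the variables of that space, satisfies \eqref{eqn:quartic}. So such tuples lie in the support.

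It remains to show that \eqref{eqn:quartic} forces $F=0$ when $\ell_i=y_i$. The conditions are then invariant under the diagonal torus, so we may assume that
\[
F=\sum_{j\,:\,m_j>0}c_j\,y'_j\,y^{m-e_j}
\]
for a single exponent $m$ with $|m|=5$. Put $c_j=0$ if $m_j=0$. For $\beta\leq m$,
\[
(\partial_y^\beta F)(y,y)=\frac{m!}{(m-\beta)!}\Bigl(\sum_{j\,:\,m_j>0}c_j\bigl(1-\beta_j/m_j\bigr)\Bigr)y^{m-\beta}.
\]
Let $i\in\{0,1,2\}$. If $m_i\leq3-i$, then $\beta=m_ie_i$ gives $\sum_{j\neq i}c_j=0$. If $m_i<3-i$, then using also $\beta=m_ie_i+e_j$ gives $c_j=0$ for all $j\neq i$. Since $3+2+1>5$, the second case occurs for some $i$. Suppose that $c_i\neq0$ for this $i$. Then $m_i\geq1$, and the other two indices $i'\in\{0,1,2\}$ must have $m_{i'}\geq4-i'$. This gives $|m|\geq6$, a contradiction.
\end{proof}

Let $W$ be an irreducible component of the support of $Q$ containing a pairwise independent tuple. By (A2), some associated subvariety $\widetilde Y$ of $H_{\B_r}$ dominates $W$. Let $X_\A$ be the $(k-1)$-fold cone over $X_{\B_r}$. Then $\widetilde Y\times V^{k-1}$ is associated to $H_\A$ and meets $H_\A^\circ$, so it gives an associated subvariety of $\bF_k(X_\A)$. For its general frame, the points $[\varphi(x_i)]\in\PP(V)$ are distinct but satisfy a non-trivial closed condition. By Lemma \ref{lemma:dense}, it is not a Cayley family. The dimension of $X_\A$ is $5$ if $k=1$ and $k+3$ if $k\geq2$. This completes the proof of Theorem \ref{thm:range}.\qed

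\begin{ex}\label{ex:fivefold}
For $k=1$, the variety $X_{\B_3}$ is the fivefold from the introduction, and we can locate the embedded components just found. Consider a local ring of $H_{\B_3}$ at a point where the $\ell_i$ are pairwise independent, with zeros $q_i$. Then \eqref{eqn:chain} reads $\phi(q_i)^{i+1}\gamma(q_i)=0$.

If $\phi\neq0$ at the point, at least two of the $\phi(q_i)$ are units, so $\gamma=0$ in the local ring. If $\gamma\neq0$ at the point, at least two of $\gamma(q_0),\gamma(q_1),\gamma(q_2)$ are units. The ideal of coefficients of $\phi$ then has generators $a,b$ with $a^2=b^3=0$, so its fourth power vanishes. In both cases $Q$ maps to zero in the local ring.

Over the pairwise independent tuples, the ideal generated by $Q$ is therefore supported exactly where $\phi=\gamma=0$ and $3q^2-q-1=0$. By (A1), the two three-dimensional families of lines in $\PP^3\subset X_{\B_3}$ with cross-ratio $q=(1\pm\sqrt{13})/6$ are embedded components of $\bF_1(X_{\B_3})$.
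\end{ex}

\begin{rem}
Two questions about normal varieties remain. We do not know whether $Y'=Y$ can always be arranged in the last part of Theorem \ref{thm:universal}, and we have not determined the bound of Theorem \ref{thm:range}(2) in positive characteristic.
\end{rem}

\begin{thebibliography}{BNS16}

\bibitem[BNS16]{BNS}
A.~Bouthier, B.~C. Ng\^o, and Y.~Sakellaridis, \emph{On the formal arc space of a reductive monoid}, Amer. J. Math. \textbf{138} (2016), 81--108.

\bibitem[BS19]{BS}
D.~Bourqui and J.~Sebag, \emph{Finite formal model of toric singularities}, J. Math. Soc. Japan \textbf{71} (2019), 805--829.

\bibitem[FI21]{FI}
K.~Furukawa and A.~Ito, \emph{A combinatorial description of dual defects of toric varieties}, Commun. Contemp. Math. \textbf{23} (2021), arXiv:1605.05801.

\bibitem[Gro65]{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, seconde partie}, Publ. Math. IH\'ES \textbf{24} (1965).

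\bibitem[Hai02]{Ha}
M.~Haiman, \emph{Vanishing theorems and character formulas for the Hilbert scheme of points in the plane}, Invent. Math. \textbf{149} (2002), 371--407.

\bibitem[IK22]{IK}
N.~Ilten and T.~L. Kelly, \emph{Fano schemes of complete intersections in toric varieties}, Math. Z. \textbf{300} (2022), arXiv:1910.05593.

\bibitem[IL23]{IL}
N.~Ilten and J.~Levinson, \emph{Rational curves in projective toric varieties}, arXiv:2312.16590.

\bibitem[Ilt14]{Il}
N.~Ilten, \emph{Fano schemes of lines on toric surfaces}, arXiv:1411.3025.

\bibitem[IZ17]{IZ}
N.~Ilten and A.~Zotine, \emph{On Fano schemes of toric varieties}, SIAM J. Appl. Algebra Geom. \textbf{1} (2017), arXiv:1605.05745.

\bibitem[Mn\"e88]{Mn}
N.~E. Mn\"ev, \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, Lecture Notes in Math., vol. 1346, Springer, 1988, pp.~527--543.

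\bibitem[Vak06]{Va}
R.~Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. \textbf{164} (2006), 569--590.

\end{thebibliography}
\end{document}
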